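# A short proof of the structure theorem for orthogonality preservers between commutative JB\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabezas and Peralta described all linear orthogonality preserving maps, continuous or not, between commutative JB\*-triples. We give a short, self-contained proof of their full theorem. It is built on one operation: truncating the modulus of a function while keeping its phase. No partitions of unity, Urysohn-type lemmas, Stone–Weierstrass theorem or nets are needed. We also deduce the automatic continuity of bijective preservers.

## 1. The theorem

Let $\mathbb T$ be the unit circle. A subset $S$ of a complex vector space is *symmetric* if $\mathbb TS=S$. A map $f$ on $S$ is *invariant* if $f(\lambda t)=f(t)$, and *equivariant* if $f(\lambda t)=\lambda f(t)$, for all $\lambda\in\mathbb T$ and $t\in S$.

A *principal $\mathbb T$-bundle* is a symmetric subset $L$ of a Hausdorff locally convex complex space such that $0\notin L$ and $\widehat L=L\cup\{0\}$ is compact. The equivariant functions in $C_0(L)$ form a Banach space $C_0^{\mathbb T}(L)$ under the supremum norm. Setting $a(0)=0$ identifies it with the space of all continuous equivariant functions $a:\widehat L\to\mathbb C$. We write
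$$\operatorname{coz}a=\{t:a(t)\neq0\},\qquad \operatorname{supp}a=\text{the closure of }\operatorname{coz}a\text{ in }\widehat L .$$
Both sets are symmetric. The remark in Section 5 explains why the closure must be taken in $\widehat L$.

Every commutative JB\*-triple is of the form $C_0^{\mathbb T}(L)$, with triple product $a\bar bc$ [K, Corollary 1.11]. Two elements are orthogonal, written $a\perp b$, exactly when $ab=0$ pointwise. A map $T$ *preserves orthogonality* if $a\perp b$ implies $Ta\perp Tb$.

**Theorem** (Cabezas–Peralta [CP, Theorem 1.1]). *Let $L_1,L_2$ be principal $\mathbb T$-bundles, and let $T:C_0^{\mathbb T}(L_1)\to C_0^{\mathbb T}(L_2)$ be a linear orthogonality preserving map, not assumed continuous. For $s\in L_2$ let $T_s$ be the functional $a\mapsto Ta(s)$. Put*
$$L_2^z=\{s:T_s=0\},\qquad L_2^d=\{s:T_s\text{ is discontinuous}\},\qquad L_2^c=\{s:T_s\text{ is nonzero and continuous}\},$$
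*and $L_2^{nz}=L_2^c\cup L_2^d$.*

**(a)** *$L_2$ is the disjoint union of the symmetric sets $L_2^z$, $L_2^d$, $L_2^c$. The set $L_2^z$ is closed and $L_2^d$ is open.*

**(b)** *There is a multi-valued map $\hat\varphi$ from $L_2^{nz}$ to $\widehat{L_1}$ such that:*

- **(b.1)** *$\hat\varphi(\lambda s)=\hat\varphi(s)$ for all $\lambda\in\mathbb T$;*
- **(b.2)** *each $\hat\varphi(s)$ is a single $\mathbb T$-orbit, and $\hat\varphi:L_2^{nz}\to\widehat{L_1}/\mathbb T$ is continuous;*
- **(b.3)** *$Ta(s)=0$ whenever $\hat\varphi(s)\not\subset\operatorname{supp}a$.*

**(c)** *There are a continuous equivariant selection $\varphi:L_2^c\to L_1$ of $\hat\varphi$ and a bounded continuous invariant function $r:L_2^c\to(0,\infty)$ such that*
$$Ta(s)=r(s)\,a(\varphi(s))\qquad(a\in C_0^{\mathbb T}(L_1),\ s\in L_2^c).$$

**(d)** *The set $F=\bigcup_{s\in L_2^d}\hat\varphi(s)$ is a union of finitely many orbits.*

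## 2. Previous work and what is new

Jarosz [J] proved the corresponding theorem for $C(K)$-spaces, and Jeang and Wong [JW] extended it to $C_0$-spaces; see also [FH]. Gau, Jeang and Wong [GJW] gave a short algebraic proof for bijections of $C(K)$-spaces.

The only proof of the Theorem itself that I know is in [CP]. It uses fifteen numbered auxiliary statements, two of them imported from other papers. Some of its steps have better counterparts in related settings. D. H. Leung and Wang [LW, Lemmas 5–6] obtain support points from a family of open sets closed under finite intersections. C.-W. Leung, Ng and Wong [LNW, Lemmas 3.1 and 3.3] work with Banach modules and take the support map as given. They prove that it is continuous and has finite image on the discontinuity set, and they bound the continuous evaluations by the uniform boundedness principle.

The contribution of this note is the proof. It has three main simplifications.

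1. **Truncation does all the localisation.** Truncating two functions at each other's modulus gives a support point. Truncating at an explicit bump localises $T_s$, and truncating at a constant identifies $T_s$ with a multiple of an evaluation.
2. **The support point can be chosen arbitrarily.** One formula, (5) below, shows that every choice gives a continuous invariant map to the orbit space. No uniqueness argument is needed.
3. **The weight is treated before the selection.** The weight is a quotient of moduli, so its continuity involves no phases. Dividing by it then shows that the selection is continuous and equivariant.

| Task | Earlier arguments | Here |
|---|---|---|
| Supply of functions | Two separation lemmas and Stone–Weierstrass [CP, 2.1–2.3], then Urysohn's lemma | Two explicit formulas |
| Existence of a support point | Partition of unity [CP, 2.4], or auxiliary open sets [LW] | Mutual truncation |
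| Single orbit, invariance, continuity | Separate arguments [CP, 2.5, 2.8]; subnets also in [LNW, 3.1] | Formula (5) |
| Continuity and symmetry of $r$ and $\varphi$ | Five statements, with local bounds and two subnet extractions [CP, 2.6, 2.7, 2.9–2.11] | Two divisions |
| Finiteness of $F$ | Construct disjoint neighbourhoods, shrink them, cut off and sum [CP, 2.12], [LNW, 3.3] | One induction and a sum |

Several ideas are borrowed. The use of a support map, an inclusion of kernels and a gliding hump follows [J]. Uniform boundedness is used as in [LNW]. Finite intersections appear in [LW], and families of cozero sets attached to such functionals appear in [BW]. Mutual truncation is a version, with phases, of the classical vector lattice identity $(x-x\wedge y)\wedge(y-x\wedge y)=0$.

Apart from elementary topology and linear algebra, the proof uses two textbook facts:

- a pointwise bounded family of continuous linear functionals on a Banach space is bounded in norm;
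- the continuous linear functionals on a Hausdorff locally convex space separate its points.

## 3. Proof of the Theorem

Write $K=\widehat{L_1}$ and $E=C_0^{\mathbb T}(L_1)$. Orbits are compact, hence closed. The open sets of $K/\mathbb T$ correspond to the symmetric open subsets of $K$. Since $T_{\lambda s}=\lambda T_s$, the sets $L_2^z,L_2^d,L_2^c$ are symmetric, and by definition they partition $L_2$.

**Truncation.** A *height* is a continuous invariant function $g:K\to[0,\infty)$. For $a\in E$ put
$$a\wedge g=\min(|a|,g)\,\frac a{|a|},$$
with value $0$ where $a=0$. This function is equivariant. It is continuous on $\operatorname{coz}a$, and also at the zeros of $a$ because $|a\wedge g|\le|a|$. Thus $a\wedge g\in E$, and
$$|a\wedge g|=\min(|a|,g),\qquad \operatorname{coz}(a-a\wedge g)=\{|a|>g\}.\tag{1}$$

Positive constants are heights, and so is $|b|$ for $b\in E$. We also need *bumps*. Given a symmetric open set $U\subset K$ and $t_0\in U$, choose a continuous seminorm $p$ with $\{t\in K:p(t-t_0)\le1\}\subset U$, and set
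$$d(t)=\min_{\lambda\in\mathbb T}p(\lambda t-t_0).$$
Then $d$ is invariant, $|d(t)-d(t')|\le p(t-t')$, and $\{d\le1\}\subset U$. So $\max(1-d,0)$ is a height with value $1$ at $t_0$ and support in $U$.

### Step 1. A support point

Fix $s\in L_2^{nz}$, and suppose that $T_sa\ne0$ and $T_sb\ne0$. Put $a'=a\wedge|b|$ and $b'=b\wedge|a|$. By (1), the remainders $a-a'$ and $b-b'$ have the disjoint cozero sets $\{|a|>|b|\}$ and $\{|b|>|a|\}$. Hence $T_s$ annihilates one of them, so $T_sa'\ne0$ or $T_sb'\neq0$. Also
$$\operatorname{coz}a'=\operatorname{coz}b'=\operatorname{coz}a\cap\operatorname{coz}b .$$
Thus $\{\operatorname{coz}a:T_sa\neq0\}$ is a family of nonempty sets closed under finite intersections. By compactness their closures have a common point. Choose any such point $t_s$, and put $\hat\varphi(s)=\mathbb Tt_s$. Then
$$T_sa\ne0\ \Longrightarrow\ t_s\in\operatorname{supp}a.\tag{2}$$
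Since supports are symmetric, this proves (b.3).

For any $a\in E$ and any height $g$, the function $a-a\wedge g$ vanishes on the open set $\{g>|a|\}$. So (2) gives
$$g(t_s)>|a(t_s)|\ \Longrightarrow\ T_s(a\wedge g)=T_sa.\tag{3}$$
In particular, let $U$ be a symmetric open set containing $t_s$. Taking for $g$ a large multiple of a bump, we obtain for each $a\in E$ some $\tilde a\in E$ with
$$\operatorname{supp}\tilde a\subset U,\qquad\|\tilde a\|\le\|a\|,\qquad T_s\tilde a=T_sa.\tag{4}$$

### Step 2. Proof of (b.1) and (b.2)

For every symmetric open $U\subset K$,
$$\{s\in L_2^{nz}:t_s\in U\}=\bigcup_{a\in E,\ \operatorname{supp}a\subset U}\operatorname{coz}Ta.\tag{5}$$
Here (2) gives "$\supset$" and (4) gives "$\subset$".

The right side is open, which proves (b.2). It is also symmetric. For $U=K\setminus\mathbb Tt_s$ it does not contain $s$, so it does not contain $\lambda s$. Thus $t_{\lambda s}\in\mathbb Tt_s$, which proves (b.1).

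### Step 3. Proof of (a)

The set $L_2^z=\bigcap_{a\in E}(Ta)^{-1}(0)$ is closed. The functionals $T_s$ with $s\notin L_2^d$ are continuous, and they are pointwise bounded because $|T_sa|\le\|Ta\|$. By uniform boundedness, their norms are at most some $R<\infty$. Therefore
$$L_2\setminus L_2^d=\bigcap_{a\in E}\{s\in L_2:|Ta(s)|\le R\|a\|\},$$
which is closed.

### Step 4. Proof of (c)

Let $s\in L_2^c$ and $a\in E$. For every constant $c>|a(t_s)|$, (3) gives $|T_sa|=|T_s(a\wedge c)|\le Rc$. Hence
$$|T_sa|\le R\,|a(t_s)|.$$
So $T_s$ vanishes on the kernel of evaluation at $t_s$, and there is a scalar $\alpha$ with $T_sa=\alpha\,a(t_s)$ for all $a$. Since $T_s\neq0$, we have $t_s\ne0$ and $0<|\alpha|\le R$. Put $r(s)=|\alpha|$ and $\varphi(s)=(\alpha/|\alpha|)\,t_s\in\hat\varphi(s)$. Then $Ta(s)=r(s)\,a(\varphi(s))$.

For each $a\in E$, the function $|a|$ descends to a continuous function on $K/\mathbb T$. By (b), $|a\circ\varphi|$ is therefore continuous and invariant on $L_2^c$. We have
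$$r=\frac{|Ta|}{|a\circ\varphi|}\qquad\text{on }L_2^c\cap\operatorname{coz}Ta,$$
and these symmetric, relatively open sets cover $L_2^c$. So $r$ is continuous and invariant. Consequently
$$a\circ\varphi=\frac{Ta}{r}$$
is continuous and equivariant on $L_2^c$ for every $a\in E$.

The space $E$ contains the restrictions of all continuous linear functionals, so it separates the points of $K$. As $K$ is compact, $t\mapsto(a(t))_{a\in E}$ is a topological embedding of $K$ in $\mathbb C^E$. Hence $\varphi$ is itself continuous and equivariant.

### Step 5. Proof of (d)

Suppose that $F$ contains infinitely many orbits. Since $K/\mathbb T$ is compact, there is an orbit $O$ such that every symmetric open neighbourhood of $O$ contains infinitely many of them.

We choose inductively $a_n\in E$ with supports disjoint from $O$. Given $a_1,\dots,a_{n-1}$, consider the symmetric open set
$$U_n=K\setminus(O\cup\operatorname{supp}a_1\cup\dots\cup\operatorname{supp}a_{n-1}).$$
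Since $U_n\cup O$ is a symmetric open neighbourhood of $O$, there is $s_n\in L_2^d$ with $t_{s_n}\in U_n$. The functional $T_{s_n}$ is unbounded, so by (4) there is $a_n\in E$ with
$$\operatorname{supp}a_n\subset U_n,\qquad\|a_n\|\le2^{-n},\qquad|T_{s_n}a_n|\ge n.$$

Let $a=\sum_na_n\in E$. The supports of the summands are pairwise disjoint, so $(a-a_n)\perp a_n$. Since $T_{s_n}a_n\ne0$, this forces $T_{s_n}(a-a_n)=0$. Thus $\|Ta\|\ge|T_{s_n}a|\ge n$ for every $n$, a contradiction. $\blacksquare$

## 4. Bijective preservers

Truncation also gives a short deduction of the main application in [CP].

**Corollary** ([CP, Theorem 2.16]). *If $T$ is moreover bijective, then $L_2=L_2^c$ and $\varphi:L_2\to L_1$ is a homeomorphism. The map $T$ is continuous, and $T^{-1}$ preserves orthogonality.*

*Proof.* Given a symmetric open set $U\subset L_2$ and $s\in U$, there is $b\in C_0^{\mathbb T}(L_2)$ with $s\in\operatorname{coz}b\subset U$. Indeed, take a continuous linear functional that is nonzero at $s$ and truncate it at a bump. As $T$ is onto, it follows that $L_2^z=\emptyset$.

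Suppose that $s\in L_2^d$. Since $L_2^d$ is open and symmetric, there is likewise $a\in E$ with $s\in\operatorname{coz}Ta\subset L_2^d$. By (c), $a$ vanishes on $\varphi(L_2^c)$. For every bump $g$ supported in the symmetric open set $K\setminus F$, the function $T(a\wedge g)$ vanishes on $L_2^c$ by (c), and on $L_2^d$ by (b.3). Injectivity gives $a\wedge g=0$. Hence $\operatorname{coz}a\subset F$.

By (d), the open set $\operatorname{coz}a$ is a finite union of orbits. So it is closed, and each of its orbits is open. By (2), $\mathbb Tt_s$ is one of these orbits. Any function in $E$ that vanishes at $t_s$ therefore vanishes near $t_s$, and is annihilated by $T_s$. Thus $T_s$ is a multiple of evaluation at $t_s$, contradicting $s\in L_2^d$.

So $L_2=L_2^c$ and $\|T\|\le R$. By (c) and (1),
$$\bigl|T(a\wedge|b|)\bigr|=\min(|Ta|,|Tb|)\qquad(a,b\in E).$$
If $Ta\perp Tb$, injectivity gives $a\wedge|b|=0$, that is, $a\perp b$. Hence $T^{-1}$ preserves orthogonality. By what we have proved, $T^{-1}b=\rho\cdot(b\circ\psi)$ with $\rho>0$ and $\psi:L_1\to L_2$ continuous.

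For $t\in L_1$, the identity $T^{-1}T=\mathrm{id}$ shows that evaluation at $t$ is a positive multiple of evaluation at $\varphi(\psi(t))$. Evaluation at any point of $L_1$ has norm $1$: take a continuous linear functional with value $1$ there and truncate it at height $1$. So the two evaluations coincide, and $\varphi(\psi(t))=t$. Symmetrically, $\psi\circ\varphi=\mathrm{id}$. $\blacksquare$

## 5. A remark on supports

The introduction of [CP] defines supports by closure in $L$, while the proof there in effect uses closure in $\widehat L$, as we do. The two readings of (b.3) agree unless $\hat\varphi(s)=\{0\}$. In that case closure in $\widehat L$ is necessary, as the following standard example shows (compare [BW]).

Take $L_1=\bigcup_{n\ge1}n^{-1}\mathbb T\subset\mathbb C$, $L_2=\mathbb T$, and a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $f$ be a nonzero linear functional on $E$ that vanishes on the proper subspace
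$$\{a\in E:\{n:a(1/n)=0\}\in\mathcal U\}.$$
Of any two orthogonal functions, at least one lies in this subspace. So $Ta(s)=s\,f(a)$ defines a nonzero orthogonality preserver. Every orbit in $L_1$ is open, and setting $a$ equal to zero on one orbit does not change $f(a)$. Thus (b.3) forces $\hat\varphi(s)=\{0\}$ for every $s$. If supports were subsets of $L_1$, (b.3) would then give $T=0$.
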